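\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Fuk}{\mathcal{F}uk}

\title{Dehn twist exact sequences through curves in an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mak and Wu that the graph of a spherical or projective Dehn twist, fibered or not, is an iterated Lagrangian surgery, and hence an iterated cone in the Fukaya category. One formula lifts centrally symmetric curves in an annulus to Lagrangians in $M\times M^-$. Under this lift the spherical twist corresponds to the ordinary Dehn twist of the annulus, and the projective twist to its square. The surgery equalities become isotopies of curves, and all the cobordisms come from a single surface. For an exact Lagrangian projective space, a dimension count also identifies the connecting maps.
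\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and overview}

Seidel's exact sequence \cite{Se03} describes how a Dehn twist along a Lagrangian sphere acts on Floer cohomology. Wehrheim and Woodward \cite{WW} extended it to fibered twists. For the twist along a Lagrangian $\mathbb{CP}^n$, Huybrechts and Thomas \cite{HT} predicted a double cone, which Harris \cite{Har} formulated for $A_\infty$ categories. Mak and Wu \cite{MW} derived all these cone relations from one geometric theorem: the graph of the twist is obtained from the diagonal by one or two Lagrangian surgeries.

Their proof develops several kinds of surgery handle and computes the gradings of each. It then deforms the surgery into the twist by a local analysis along the cut locus, first for a cotangent fiber, then for a product, then in families.

The proof given here rests on the observation that, near the support of the twist, all the Lagrangians involved lie in the image of one map,
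\[
\Psi(y,t,r)=(r\,\varphi_t y,\; r\,y).
\]
Here $y$ is a unit covector, $\varphi_t$ is the geodesic flow, and $(t,r)$ lies in an annulus. This map pulls the symplectic form back to $dr\wedge dt$. So curves in the annulus lift to Lagrangians, and we show that symmetric curves have smooth lifts (Lemma \ref{l:lift}). Everything else takes place in the annulus, or in its product with $\C$. It is the same for spheres and projective spaces, with or without a base.

\subsection{Surgery equalities}

Let $S$ be $S^n$, $\mathbb{RP}^n$, $\mathbb{CP}^n$ or $\mathbb{HP}^n$, and put $d=n,1,2,4$ respectively. Let $C\subset (M,\omega)$ be a closed connected coisotropic submanifold whose null foliation is a bundle $\rho:C\to B$ with fiber $S$ and isometric structure group. When $B$ is a point, $C$ is a Lagrangian copy of $S$. Let $\tau$ be the Dehn twist along $C$. In $X=M\times M^-$ consider the diagonal $\Delta$ and the Lagrangians
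\[
\wt C=C\times_BC,\qquad \Gamma=Graph(\tau^{-1})=\{(\tau\xi,\xi):\xi\in M\}.
\]
We write $\simeq$ for Hamiltonian isotopy.

\begin{thm}[{\cite[Theorem 1.1]{MW}}]\label{t:surgery}\leavevmode
\begin{enumerate}
\item[(1)] If $S$ is a sphere, then $\wt C\#\Delta\simeq\Gamma$.
\item[(2)] If $S$ is a projective space, then $\wt C\#(\wt C\#\Delta)\simeq\Gamma$.
\item[(3)] If $S\subset M$ is a Lagrangian projective space and a Lagrangian $L$ meets it transversally in one point, then $S\#(S\#L)\simeq S_\looparrowright\#L\simeq\tau(L)$. Here $S_\looparrowright$ is an immersed sphere associated to $S$.
\end{enumerate}
\end{thm}

Parts (1) and (2), with and without a base, are items (1), (2), (3) and (5) of the theorem in \cite{MW}. Part (3) is item (4), with the hypothesis on $L$ under which its surgeries are defined there. In a double surgery, the inner surgery is first isotoped so that it meets $\wt C$, or $S$, cleanly along the cut locus. This too is as in \cite{MW}.

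\subsection{Cone relations and the Huybrechts--Thomas conjecture}

The surgeries in (1) and (2) are the ends of explicit cobordisms, which give the cone relations of \cite[Theorems 1.3, 1.6, 9.3 and 9.4]{MW}.

\begin{thm}\label{t:cone}
Work in the Floer-theoretic setting of Section \ref{s:cones}. Suppose that $\wt C$ is graded, and that either $\wt C$ is exact or the cobordisms of Section \ref{s:cob} are monotone. Then
\[
\Gamma\cong
\begin{cases}
\Cone(\wt C\to\Delta)&\text{if $S$ is a sphere},\\
\Cone\big(\Cone(\wt C[-d]\to\wt C)\to\Delta\big)&\text{if $S$ is a projective space}.
\end{cases}
\]
The same relations hold among functors, with $\Gamma,\Delta,\wt C$ replaced by $\tau$, $id$ and $C^t\circ C$. When $B$ is a point, the last functor is $hom(S,-)\otimes S$.
\end{thm}

Monotonicity is automatic when $M$ is monotone and $S$ is simply connected. Lemma \ref{l:mono} gives further cases, including circle fibers. In Section \ref{s:maps} we show in addition that, for an exact Lagrangian projective space, the arrows are those predicted in \cite{HT}. The immersed cobordism theory and the application to $ADE$ singularities in \cite{MW} are separate results, which we do not treat.

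\subsection{Earlier work}

The statements above are due to Mak and Wu, as is the plan of applying the Biran--Cornea theorem in $M\times M^-$. We use none of their lemmas. They also note that the twists along $\mathbb{RP}^1$ and $\mathbb{CP}^1$ are squares of spherical twists \cite[\S2.1]{MW}. The relation between a spherical twist and a surgery at a point is Seidel's \cite{Se99}. Other proofs of the spherical triangle, using Lefschetz fibrations, are in \cite{AS19,BC17}.

Describing a symmetric Lagrangian by a profile curve is an old idea. Polterovich's handle \cite{Pol} is an example, and \cite{MaW} gives a systematic treatment in $\C^n$. Cutting a handle in half to obtain a cobordism is due to Biran and Cornea \cite[\S6]{BC13}. What we add is the reduction of the whole theorem to the annulus.

\medskip
\noindent\textbf{Conventions.} Cotangent bundles carry $dp\wedge dq$, and $T^*\R$ is identified with $\C$ by $q-ip$. A cobordism from $(L',L'')$ to $L$ has two left ends, with $L'$ below $L''$, and one right end $L$. Gradings are by $\Z$ or $\Z/N$ as in \cite{Se00}, and $N=1$ is allowed. Horizontal rays have phase zero, and a counterclockwise half turn of a line in $\C$ shifts a grading by $[-1]$. Floer theory has coefficients in $\Z/2$.

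\section{Dehn twists and Lagrangian surgeries}

\subsection{The Dehn twist}

Give $S$ its standard metric, scaled so that all geodesics are simple closed curves of length $2\pi$. We use two classical facts \cite[Chapter 3]{Be}.
\begin{enumerate}
\item[(G1)] The injectivity radius and the diameter both equal $\pi$.
\item[(G2)] The points at distance $\pi$ from $x$ form a connected submanifold $\Cut(x)$ of codimension $d$. For $x'\in\Cut(x)$, the geodesics through $x$ and $x'$ sweep out a totally geodesic unit $d$-sphere. In this sphere $x$ and $x'$ are antipodal, and it is orthogonal to $\Cut(x)$ at $x'$.
\end{enumerate}

Let $E\to C$ be the bundle of vectors tangent to the fibers of $\rho$, identified with its dual. Thus $E$ fibers over $B$ with fiber $T^*S$. A principal connection determines a $1$-form $\theta$ on $E$ which is the canonical form on each $T^*S$ and vanishes on horizontal vectors. By the coisotropic neighborhood theorem \cite{Go}, a neighborhood of $C$ in $M$ is identified with
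\[
U=\{\xi\in E:|\xi|<\epsilon\},\qquad\omega=\rho^*\omega_B+d\theta .
\]

Let $Y\subset E$ be the unit sphere bundle and $\alpha=\theta|_Y$. Let $g_t$ be the fiberwise geodesic flow on $E$, and $\varphi_t$ its restriction to $Y$. The geodesic flow commutes with isometries, so it preserves the connection. Hence
\begin{equation}\label{e:flow}
\varphi_t^*\alpha=\alpha,\qquad\alpha(\partial_t\varphi_t)=1,\qquad\varphi_t(-y)=-\varphi_{-t}y,\qquad g_t(uy)=u\,\varphi_{tu}y\quad(u\in\R).
\end{equation}

A \textbf{$k$-profile} is a smooth function $\nu:(-\epsilon,\epsilon)\to\R$ which vanishes near $\epsilon$ and satisfies $\nu(r)+\nu(-r)=2k\pi$. The \textbf{Dehn twist} is the identity outside $U$, and on $U$ it is
\[
\tau(ry)=r\,\varphi_{\nu(r)}y .
\]
Here $\nu$ is a $1$-profile if $S$ is a sphere, and a $2$-profile if $S$ is a projective space. The profiles of \cite{MW}, which equal $k\pi-r$ near $0$, are included.

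\subsection{Lifting from the annulus}

Let $A=\R/2\pi\Z\times(-\epsilon,\epsilon)$, with coordinates $(t,r)$, area form $dr\wedge dt$ and complex coordinate $w=t-ir$. The involution $\iota(t,r)=(-t,-r)$ has two fixed points, $p_0=(0,0)$ and $p_1=(\pi,0)$. We call $\iota$-invariant objects \textbf{symmetric}. Define
\[
\Psi:Y\times A\to U\times U^-,\qquad\Psi(y,t,r)=(r\varphi_ty,\,ry).
\]
The two components lie over the same point of $B$, so \eqref{e:flow} gives
\begin{equation}\label{e:psi}
\Psi^*(\omega\oplus-\omega)=d\big(r(\alpha+dt)-r\alpha\big)=dr\wedge dt,\qquad\Psi(-y,-t,-r)=\Psi(y,t,r).
\end{equation}

Over the fixed points, $\Psi$ collapses $Y$ onto the connected submanifolds
\[
D_0=\{(x,x)\in\wt C\},\qquad D_1=\{(x_1,x_2)\in\wt C: x_1\in\Cut(x_2)\}.
\]
For $j=0,1$ put
\[
E_j=\{(u\varphi_{j\pi}y,\,uy):u\in\R,\ y\in Y\}\subset E\times E .
\]
This is a vector bundle over $D_j$. Indeed, $E_0$ is the diagonal. By (G2), each fiber of $E_1$ is the graph of the differential of the antipodal map of a $d$-sphere, so $E_1$ has rank $d$. For $v=(v_1,v_2)\in E_j$ set $|v|=|v_2|$. Then $Y$ is the unit sphere bundle of $E_j$.

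For $a-ib\in\C$ and $v\in E_j$, let $(a-ib)\otimes v\in TX$ be the sum of the vector $a(v_1,0)$, tangent to $\wt C$, and the vector $b(v_1,v_2)$, tangent to the fibers of $E\times E$. This embeds $\C\otimes E_j$ symplectically in $TX|_{D_j}$. Its image is complementary to $TD_j$ in $(TD_j)^\omega$, because $v_1$ is normal to $\{x_2\}$ or to $\Cut(x_2)$.

\begin{lemma}[Lifting]\label{l:lift}
Let $Q$ be a point or $\C$, and let $\Sigma\subset A\times Q$ be a properly embedded symmetric Lagrangian. Then
\[
\wh\Sigma=(\Psi\times id)(Y\times\Sigma)
\]
is a properly embedded Lagrangian in $U\times U^-\times Q$. At a point $(p_j,z)\in\Sigma$ we have $T\Sigma=\ell\oplus\ell'$, with $\ell$ a real line in the $w$-plane and $\ell'\subset TQ$. Along $D_j\times\{z\}$,
\begin{equation}\label{e:tangent}
T\wh\Sigma=TD_j\oplus(\ell\otimes E_j)\oplus\ell' .
\end{equation}
\end{lemma}

\begin{proof}
First consider $(t,r)\neq p_0,p_1$. If $r\ne0$, the second component of $\Psi$ determines $(y,r)$ up to sign, and the first then determines $t$. If $r=0$, then $\Psi$ gives polar coordinates on $\wt C\setminus(D_0\cup D_1)$, by (G1). In both cases $\Psi$ identifies $(y,t,r)$ only with $(-y,-t,-r)$, and $d\Psi$ is injective on $TY$. By \eqref{e:psi} the kernel of $d\Psi$ lies in $TY$, so $\Psi$ is an immersion.

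Now let $(p_j,z)\in\Sigma$. The tangent plane there is $\iota$-invariant and Lagrangian, so it splits as stated. Choose coordinates $(u,q)$ on $\Sigma$, with $u\in\R$, in which $\iota(u,q)=(-u,q)$. A smooth even function of $u$ is a smooth function of $u^2$, also with parameters \cite{Wh}. Hence $\Sigma$ is given locally by
\[
t=j\pi+u\,a(u^2,q),\qquad r=u\,b(u^2,q),\qquad z=z(u^2,q),
\]
with $a,b,z$ smooth and $\ell=\R(a-ib)$ at $u=0$. Put $v=(u\varphi_{j\pi}y,uy)\in E_j$. By \eqref{e:flow}, the corresponding point of $\wh\Sigma$ is
\begin{equation}\label{e:chart}
\big(b\,g_a(v_1),\ b\,v_2,\ z\big),\qquad\text{with $a,b,z$ evaluated at }(|v|^2,q).
\end{equation}
This is a smooth function of $(v,q)$. Along $v=0$ its differential is the identity on $TD_j$, is $v\mapsto(a-ib)\otimes v$ on the fibers of $E_j$, and is $\partial z/\partial q$ on the rest. So it is an immersion, with tangent plane \eqref{e:tangent}.

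The coordinates $(v,q)$ account for exactly the identifications that $\Psi$ makes over $p_j$. Thus $\wh\Sigma$ is the image of an injective immersion, which is proper because $Y$ is compact. It has half dimension, and it is isotropic by \eqref{e:psi}.
\end{proof}

There is also a \textbf{pointed lift}, to $M$ instead of $X$. Let $B$ be a point and let $L$ meet $S$ transversally at $x$ only. Choose $U$ so that $L\cap U=T_x^*S\cap U$. Restrict $y$ to the unit sphere in $T^*_xS$ and delete the second component of $\Psi$. Since $\alpha$ vanishes on this sphere, \eqref{e:psi} still holds. The proof of Lemma \ref{l:lift} applies with $D_0=\{x\}$ and $D_1=\Cut(x)$. The only change is the injectivity for $r\neq0$, which now holds because a geodesic from $x$ returns to $x$ only at times in $2\pi\Z$.

A \textbf{symmetric line} is an embedding $c:(-\epsilon,\epsilon)\to A$ with $c(-u)=\iota c(u)$, and with $c(u)=(0,u)$ for $u$ near $\epsilon$. Its lift agrees with $\Delta$ near the boundary of $U\times U$, and we extend it by $\Delta$. Pointed lifts are extended by $L$. Directly from the definitions we have the following dictionary, in which $\nu$ is the profile of $\tau$.
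\begin{center}
\begin{tabular}{l|c|c}
curve in $A$&lift&pointed lift\\\hline
$Z=\{r=0\}$&$\wt C$&$S$\\
$F=\{t=0\}$&$\Delta$&$L$\\
$c_\nu=\{t=\nu(r)\}$&$\Gamma$&$\tau(L)$
\end{tabular}
\end{center}

\subsection{Surgeries are lifts}\label{s:surg}

Fix a small $\delta>0$. Let $\gamma:\R\to\C$ be an embedded curve which comes in along the positive real axis and leaves along the negative imaginary axis. In between, it crosses the open fourth quadrant inside the disc $|w|<\delta$, with real and imaginary parts both having negative derivative. In the coordinates $(t,r)$, this curved part is a graph $t=\eta(r)$ with $r>0$.

Let $Z\#F$ be the symmetric line obtained from $Z\cup F$ by replacing the crossing at $p_0$ by $\pm\gamma$. If a symmetric line $c$ meets $Z$ only at $p_1$ and is vertical for $|r|\le\delta$, define $Z\#c$ in the same way at $p_1$.

By \eqref{e:tangent}, the lifts of the two curves meet cleanly along $D_j$. Resolving the crossing removes neighborhoods of $D_j$ from both lifts and inserts the handle
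\[
\big\{(r\varphi_{j\pi+\eta(r)}y,\ ry)\big\}.
\]
This is the conormal bundle $E_j$, moved by the unit speed geodesic flow of the first factor for time $\eta(|v|)$. That is the definition of the flow surgery in \cite[\S\S2.2--2.3]{MW}. (The second factor is moved backwards there. This gives the same set, as the diagonal flow preserves $E_j$.) Therefore
\begin{equation}\label{e:surg}
\wh{Z\#c}=\wh Z\,\#\,\wh c ,
\end{equation}
for $c=F$ or $c$ as above, and likewise for pointed lifts.

The sphere $S_\looparrowright$ of \cite[\S7.3]{MW} is a pointed lift too. Let $f$ be a $C^1$-small even Morse function on $\R/2\pi\Z$, with $f'<0$ on $(0,\pi)$, which is quadratic near $\pi$. The curve $Z'=\{r=f'(t)\}$ lifts to the graph of $d(f\circ dist_x)$, which meets $S$ at $x$ and along $\Cut(x)$. The surgery of this graph with $S$ along $\Cut(x)$ is, by definition, $S_\looparrowright$.

To draw it, apply $(t,r)\mapsto(t,r-f'(t))$ and then the shear $(t,r)\mapsto(t+r/f''(\pi),r)$. These maps lift to a fiberwise translation and to the geodesic flow of $T^*S$. They make $Z'$ horizontal and $Z$ vertical near $p_1$, where we insert $\pm\gamma$. In the original coordinates, one of the new arcs leaves $Z$ just before $t=\pi$ and joins $Z'$ just after, as a graph over $t$ with $r\ge0$. The other arc is its image under $\iota$. The result is an immersed circle $O$ with one double point, at $p_0$, and its pointed lift is $S_\looparrowright$. Resolving the crossing of $F$ with the branch of $O$ along $Z$ gives a symmetric line $O\#F$, whose pointed lift is $S_\looparrowright\#L$.

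\section{From surgeries to Dehn twists}

\begin{lemma}\label{l:ham}
An isotopy $c_s$ of symmetric lines, fixed near the ends, lifts to a compactly supported Hamiltonian isotopy. The same holds for pointed lifts.
\end{lemma}

\begin{proof}
The chart \eqref{e:chart} depends smoothly on $s$, so the lifts form a smooth isotopy. The flux form $(dr\wedge dt)(\partial_sc_s,\cdot)$ on the interval is compactly supported and invariant under $u\mapsto-u$. It therefore has an even, compactly supported primitive $h_s$. Being a smooth function of $u^2=|v|^2$, this primitive defines a smooth function on $\wh c_s$. By \eqref{e:psi}, its differential is the flux form of the lifted isotopy. So that isotopy is exact, and hence Hamiltonian.
\end{proof}

\begin{lemma}\label{l:straight}
Let $c(u)=(t(u),r(u))$ be a symmetric line. Lift $t$ to a real function vanishing near $\epsilon$, and let $t(0)=k\pi$. Suppose that for $u\ge0$ we have $r\ge0$, $t'\le0$, and $r'>0$ wherever $t'=0$. Suppose also that $t<2\pi$ for $u>0$. Then $c$ is isotopic through symmetric lines to $c_\nu$, for every $k$-profile $\nu$.
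\end{lemma}

\begin{proof}
Put $c_s(u)=\big(t(u),(1-s)r(u)+su\big)$ for $0\le s\le1$. For $s>0$, the halves $u>0$ and $u<0$ lie on opposite sides of $Z$. On the first half, $t$ is monotone with values in $[0,2\pi)$, and the second coordinate increases wherever $t$ is stationary. So $c_s$ is embedded. The curve $c_1$ is the graph of the $k$-profile $t(\cdot)$, and we finish by linear interpolation of profiles.
\end{proof}

Fix a $1$-profile $\nu_0$ which equals $\pi$ for $|r|\le\delta$, and let
\[
\sigma(t,r)=(t+\nu_0(r),r).
\]
This Dehn twist of $A$ commutes with $\iota$, preserves $Z$, and is the translation by $\pi$ for $|r|\le\delta$. Put $L_j=\wh{\sigma^jF}$, so that $L_0=\Delta$. Since $\sigma^kF=c_{k\nu_0}$, Lemma \ref{l:ham} and the dictionary give $L_1\simeq\Gamma$ for a sphere and $L_2\simeq\Gamma$ for a projective space. Similarly, in the projective case the pointed lift of $\sigma^2F$ is Hamiltonian isotopic to $\tau(L)$.

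\begin{proof}[Proof of Theorem \ref{t:surgery}]
Write $\sim$ for isotopy of symmetric lines. One half of $Z\#F$ starts at $(\pi,0)$, runs to the left along $Z$, and turns up into $F$. Lemma \ref{l:straight} with $k=1$ gives
\[
Z\#F\sim\sigma F .
\]
Applying $\sigma$, we get
\[
Z\#\sigma F=\sigma(Z\#F)\sim\sigma^2F .
\]
One half of $O\#F$ starts at $(2\pi,0)$ and runs to the left along $Z'$, where $r>0$. It passes to $Z$ near $t=\pi$, continues to the left, and turns up into $F$. Lemma \ref{l:straight} with $k=2$ gives
\[
O\#F\sim\sigma^2F .
\]
Now lift, using \eqref{e:surg} and Lemma \ref{l:ham}. The first isotopy proves (1), and the first two prove (2). The pointed lifts of all three prove (3).
\end{proof}

\section{Cobordisms and gradings}\label{s:cob}

\subsection{One surface}

Write $z=x+iy$ for the coordinate on $\C$. In $A\times\C$, take the union of $Z\times\{y=x\}$ and $F\times\{y=-x\}$. Replace its double point by Polterovich's handle
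\[
\big\{(w,z)=\big(\gamma(s)\cos\vartheta,\ e^{i\pi/4}\gamma(s)\sin\vartheta\big)\big\}.
\]
The result is a symmetric embedded Lagrangian surface $H$. Since $\operatorname{Re}(e^{i\pi/4}\gamma)>0$, zero is a regular value of $x$ on $H$, and $H\cap\{x=0\}=(Z\#F)\times\{0\}$.

Choose a smooth function $\beta$ with $\beta(x)=x$ for $x\le-1$, $\beta'>0$ for $x<0$, and $\beta=0$ for $x\ge0$. Define
\[
\Sigma=\big\{(w,\ x+i\beta'(x)y)\ :\ (w,\ \beta(x)+iy)\in H\big\}.
\]
Over $x<0$, this is the image of $H\cap\{x<0\}$ under a symplectomorphism. Over $x\ge0$, it is $(Z\#F)\times[0,\infty)$. Near $x=0$, parametrize $H$ as $(w(u,x),x+iy(u,x))$. Then $\Sigma$ is parametrized as
\[
\big(w(u,\beta(x)),\ x+i\beta'(x)\,y(u,\beta(x))\big),
\]
which is a smooth embedding. So $\Sigma$ is a symmetric embedded Lagrangian. Bend its two left rays until they are horizontal, keeping them graphs over the $x$-axis. Then $\Sigma$ is a cobordism from $(Z,F)$ to $Z\#F$.

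For $j=0,1$, let $V_j$ be the lift of $(\sigma^j\times id)\Sigma$. Near $|r|=\epsilon$ this surface is the product of $F$ with a graph over the $x$-axis, so we extend $V_j$ by the product of $\Delta$ with that graph. Lemma \ref{l:lift} and the proof of Theorem \ref{t:surgery} give the following.

\begin{prop}\label{p:cob}
$V_j$ is an embedded Lagrangian cobordism from $(\wt C,L_j)$ to $\wt C\#L_j\simeq L_{j+1}$.\qed
\end{prop}

Only $V_0$ is needed when $S$ is a sphere.

\subsection{Exactness and monotonicity}

The half handle $\sin\vartheta\le0$ is a band joining the half cylinders over $Z$ and $F$. Its core is the fixed arc $\{w=0\}$. So $\Sigma$ is equivariantly homotopy equivalent to $Z\cup F$, and $V_j$ is homotopy equivalent to $\wt C\cup_{D_j}L_j$. As $D_j$ is connected, we have, with any coefficients,
\begin{equation}\label{e:H1}
H^1(V_j,L_j)=H^1(\wt C,D_j)\hookrightarrow H^1(\wt C).
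\end{equation}

\begin{lemma}\label{l:mono}
If $\wt C$ is exact, or admits a grading, then the same is true of $V_0$ and $V_1$. If $M$ is monotone, they are monotone in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ is simply connected;
\item[(b)] $[\omega]=2\lambda c_1$ in $H^2(M;\R)$ and $\dim S\ge2$;
\item[(c)] $[\omega]=2\lambda c_1$ in $H^2(M;\R)$, $\pi_1(M)$ is torsion, and $\wt C$ is monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we pass from $L_j$ to $V_j$. This suffices, because $L_0=\Delta$ has the property in question and $L_1$ is Hamiltonian isotopic to an end of $V_0$.

By \eqref{e:H1}, a class in $H^1(V_j)$ vanishes if it vanishes on both left ends. Apply this to the Liouville class and to the Maslov class to get the first statement.

The pair $(\wt C,D_j)$ fibers over $C$, with fiber $(S,\{x\})$ or $(S,\Cut(x))$. In case (a) it follows that $\pi_1(D_j)\to\pi_1(\wt C)$ is onto, and hence so is $\pi_1(L_j)\to\pi_1(V_j)$. Every disc with boundary on $V_j$ is then homotopic to one with boundary on $L_j$.

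In cases (b) and (c) we show that the class $[\omega]-\lambda\mu\in H^2(X\times\C,V_j;\R)$ vanishes. The corresponding class of $\Delta$ vanishes, since $H^2(X,\Delta)\to H^2(X)$ is injective. So we may assume that our class vanishes on $L_j$. It is then the coboundary of an element of $H^1(V_j,L_j;\R)$. In case (b) this group is zero, because the fiber pair has no real cohomology in degrees $0$ and $1$. In case (c), every loop in $\wt C$ has a multiple which bounds a disc in $X$. The element therefore vanishes on $\wt C$ by monotonicity, and it is zero by \eqref{e:H1}.
\end{proof}

\subsection{Gradings}

By \eqref{e:tangent}, the tangent planes of $\wt C$ and $L_j$ along $D_j$ are $TD_j\oplus(\ell\otimes E_j)$, with $\ell=\R$ and $\ell=i\R$ respectively. Rotating $\ell$ clockwise by $\pi/2$ carries gradings of $\wt C$ to gradings of $L_j$. The intersection has \textbf{degree} $e_j$ if this rotation carries $\wt C[-e_j]$ to $L_j$. This is the usual index, for which $D_j$ contributes $H^{*-e_j}(D_j)$ to the Floer complex of $(\wt C,L_j)$.

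Give $\Delta$ its canonical grading, and grade $\wt C$ so that $e_0=0$. When $B$ is a point this is the product grading, for which $HF^*(S\times S,\Delta)=HF^*(S,S)$. Grade $V_j$, $L_j$ and $\Gamma$ so that they agree with $\Delta$ outside $U\times U$.

\begin{lemma}\label{l:grade}
We have $e_1=d-1$. The graded left ends of $V_0$ are $(\wt C[1],\Delta)$, and those of $V_1$ are $(\wt C[2-d],L_1)$.
\end{lemma}

\begin{proof}
Fix $p\in D_j$. Travel in $V_j$ from the lower end to the upper end, along the product of $\{p\}$ with the fixed arc of $\Sigma$. By \eqref{e:tangent}, the tangent plane along this path is
\[
T_pD_j\oplus(\R\gamma(s)\otimes E_j)\oplus\ell'(s).
\]
The middle summand performs the clockwise rotation just described. The line $\ell'(s)$ is tangent to an embedded plane arc running from the lower left end to the upper left end. It therefore makes one counterclockwise half turn, which contributes $[-1]$. Hence the lower end of $V_j$ is $\wt C[1-e_j]$.

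It remains to find $e_1$. Near $D_1$, the cobordism $V_0$ is the product of $\wt C$ with a graph over the $x$-axis. So its right end agrees with $\wt C[1]$ there. During the isotopy from $Z\#F$ to $\sigma F$ in Lemma \ref{l:straight}, the tangent vector at $p_1$ satisfies $t'\le0\le r'$. The tangent line thus turns \emph{counterclockwise} from $\R$ to $i\R$ in the $w$-plane. This differs from the clockwise rotation by a half turn in each of the $d$ directions of $E_1$. So the clockwise rotation carries $\wt C[1-d]$ to $L_1$, and $e_1=d-1$.
\end{proof}

\section{Proof of the cone relations}\label{s:cones}

So far no Floer theory has been used. We now need two general theorems. They are also the inputs of \cite[\S5]{MW}, and we take them in the same form and generality.

\begin{enumerate}
\item[(BC)] \emph{An exact or monotone graded cobordism in $X\times\C$ from $(L'[1],L'')$ to $L$ gives an exact triangle $L'\to L''\to L\to L'[1]$ in the derived Fukaya category of $X$.}

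This is \cite[Theorem A]{BC14}. For gradings see \cite[\S4]{Hau} and \cite{He}, and for non-compact exact ends see \cite{Bo}.

\item[(MWW)] \emph{There is an $A_\infty$ functor from $\Fuk(X)$ to the category of endofunctors of the extended Fukaya category $\Fuk^\#(M)$. It sends $\Delta$, $\Gamma$ and $\wt C$ to $id$, $\tau$ and $C^t\circ C$. When $B$ is a point, these functors preserve $Tw\Fuk(M)$, and the last one is $hom(S,-)\otimes S$.}

See \cite[Theorems 1.1 and 1.2]{MWW} and \cite{AS10}.
\end{enumerate}

In the monotone case we keep the standing assumptions of these theorems on monotonicity constants, minimal Maslov numbers and fundamental groups. When $M$ is not compact, $\Delta$ and the $L_j$ are regarded as modules over the category of closed exact Lagrangians in $X$.

\begin{proof}[Proof of Theorem \ref{t:cone}]
Hamiltonian isotopic Lagrangians are isomorphic. So Proposition \ref{p:cob}, Lemmas \ref{l:mono} and \ref{l:grade}, and (BC) give
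\begin{equation}\label{e:triangles}
L_1\cong\Cone\big(\wt C\xrightarrow{f_0}\Delta\big),\qquad L_2\cong\Cone\big(\wt C[1-d]\xrightarrow{f_1}L_1\big).
\end{equation}
For a sphere, $\Gamma\cong L_1$ and we are done. For a projective space, $\Gamma\cong L_2$ is a twisted complex on $\wt C[2-d]\oplus\wt C[1]\oplus\Delta$. Grouping the first two summands gives the stated double cone. An $A_\infty$ functor preserves cones, so (MWW) gives the relations among functors.
\end{proof}

Applying $HF^*(L'\times L'',-)$ to the first triangle in \eqref{e:triangles} recovers the long exact sequences of Seidel and of Wehrheim and Woodward.

\section{Computation of connecting maps}\label{s:maps}

This section is not needed for the theorems above. Mak and Wu leave the arrows in the projective case undetermined, apart from a conditional computation in \cite[\S8]{MW}. We borrow from there the idea of using one-dimensional morphism spaces.

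Let $S\subset M$ be an exact, $\Z$-graded projective space, and put $P=S\times S$. Then $HF^*(S,S)=\Z/2[h]/h^{n+1}$ with $\deg h=d$. We use the standard identifications
\[
HF^*(P,P)=HF^*(S,S)^{\otimes2},\qquad HF^*(P,\Delta)=HF^*(S,S).
\]
Let $ev\in HF^0(P,\Delta)$ correspond to the unit. Composition with $ev$ is then the multiplication map.

\begin{prop}
There is an isomorphism
\[
\Gamma\cong\Cone\Big(\Cone\big(P[-d]\xrightarrow{\,h\otimes1+1\otimes h\,}P\big)\longrightarrow\Delta\Big),
\]
in which the last arrow is any extension of $ev$.
\end{prop}

\begin{proof}
If two exact Lagrangians meet cleanly along a connected $D$, with degree $e$, their Floer cohomology is $H^{*-e}(D;\Z/2)$ \cite{Poz}. Each curve $\sigma^jF$ crosses $Z$ once, so $P$ meets $L_0,L_1,L_2$ cleanly along $D_0,D_1,D_0$. The manifold $D_1$ is a bundle of projective $(n-1)$-spaces over $S$. By the Leray--Hirsch theorem, the three groups $HF^*(P,L_j)$ have dimensions $n+1$, $n(n+1)$ and $n+1$.

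The group $HF^*(P,P)$ has dimension $(n+1)^2=(n+1)+n(n+1)$. Apply $HF^*(P,-)$ to \eqref{e:triangles} and count dimensions. It follows that composition with $f_j$ maps $HF^*(P,P)$ onto $HF^*(P,L_j)$, for $j=0,1$. In particular $f_0$ and $f_1$ are nonzero. They lie in the one-dimensional spaces
\[
HF^0(P,\Delta)=H^0(D_0),\qquad HF^{d-1}(P,L_1)=H^0(D_1).
\]
So $f_0=ev$. By surjectivity, the boundary map identifies $HF^{d-1}(P,L_1)$ with the kernel of multiplication in degree $d$, which is spanned by $h\otimes1+1\otimes h$. Thus $f_1$ is the unique lift of that class to $\Cone(ev)$. Any extension of $ev$ as in the statement determines such a lift, and its cone is the cone of that lift.
\end{proof}

For $\mathbb{CP}^n$ this is the kernel of the $\mathbb{P}^n$-twist of \cite{HT}, including its arrows, over $\Z/2$.

\end{document}
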